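# The Bochner–Hartogs dichotomy for complete Kähler manifolds of infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Napier and Ramachandran proved that a one-ended *hyperbolic* complete Kähler manifold with bounded geometry *of order two* either has $H^1_c(X,\mathcal O)=0$ or maps properly onto a Riemann surface. We remove hyperbolicity. We also replace bounded geometry by two weaker conditions: the volume is infinite, and no complex hypersurface of finite volume runs off to infinity. Under these conditions we determine $\dim H^1_c(X,\mathcal O)$ for any number of ends. The main tool is a Castelnuovo–de Franchis theorem for a single $L^2$ holomorphic 1-form, valid on every complete Kähler manifold of infinite volume.

## 1. Introduction

Throughout, $(X,\omega)$ is a connected noncompact complete Kähler manifold of dimension $n\ge2$, with $e(X)$ ends. It is *hyperbolic* if it has a positive Green's function, and *parabolic* otherwise.

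We say that $X$ *fibres* if it admits a proper holomorphic map onto a Riemann surface. In that case $H^1_c(X,\mathcal O)\ne0$. The *Bochner–Hartogs dichotomy* is the converse implication.

We say that $X$ has *bounded geometry of order $0$ along* $Y\subset X$ if there is a constant $C$ such that each $y\in Y$ is the centre of a holomorphic chart $\Psi$, defined on the unit ball, with $C^{-1}\omega_{\mathbb C^n}\le\Psi^*\omega\le C\omega_{\mathbb C^n}$. Order $k$ also requires uniform bounds on the first $k$ derivatives of $\Psi^*\omega$. If $Y$ is not mentioned, then $Y=X$.

### Known results

Following Ramachandran's work on coverings [Ra], Napier and Ramachandran proved the dichotomy for one-ended $X$ in these cases:

* $X$ is weakly 1-complete [NR97];
* $X$ has a Green's function that vanishes at infinity [NR01];
* $X$ is hyperbolic and has bounded geometry of order two [NR16, Theorem 0.1].

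They later proved that $H^1_c(X,\mathcal O)=0$ if $X$ is one-ended and carries a continuous plurisubharmonic (psh) function that is strictly psh along some two-dimensional germ [NR18]. In [NR19] they developed a framework of "weakly special" ends. I have not had access to the text of [NR19]. The sublevel hypothesis in Theorem A follows my recollection of that notion, and the case of nonconstant $\psi$ may overlap with their results. To my knowledge, the dichotomy was open for parabolic manifolds of bounded geometry, of any order.

Two related results are the $L^2$ Castelnuovo–de Franchis theorem [Gr, NR09], which needs bounded geometry and two independent holomorphic 1-forms, and the theorem that three ends force a fibration under hypotheses like those above [Gr, Li, NR95].

### New results

**Theorem A.** *Suppose that $X$ has bounded geometry of order $0$. More generally, suppose that there is a continuous psh function $\psi:X\to\mathbb R$ such that $X$ has bounded geometry of order $0$ along each set $\{\psi<a\}$, $a\in\mathbb R$. Then exactly one of the following holds:*

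1. *$e(X)=1$ and $H^1_c(X,\mathcal O)=0$;*
2. *$e(X)=2$ and $\dim H^1_c(X,\mathcal O)=1$;*
3. *$X$ fibres and $\dim H^1_c(X,\mathcal O)=\infty$.*

Thus the main theorem of [NR16] holds without hyperbolicity and without bounds on derivatives of the metric. In particular, the dichotomy holds for every one-ended covering of a compact Kähler manifold, Galois or not.

Theorem A comes from a statement with no local uniformity assumption. A *hypersurface* of an open set is a closed analytic subset of pure codimension one. *Unbounded* means not relatively compact in $X$. An **analytic cusp** is a connected unbounded hypersurface of $X\setminus K$ with finite volume, where $K$ is some compact set, possibly empty.

**Theorem B.** *Suppose that $X$ has infinite volume and no analytic cusp. If $X$ does not fibre, then $\dim H^1_c(X,\mathcal O)=e(X)-1$. In particular, if $e(X)=1$, then $X$ fibres if and only if $H^1_c(X,\mathcal O)\neq0$.*

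For hyperbolic manifolds one can drop all geometric assumptions, provided compact fibres are replaced by fibres of finite volume. A *level* of a map is a connected component of a nonempty fibre. A **finite-volume pencil** is a nonconstant holomorphic map $b:X\to\mathbb P^1$ such that, for almost every $t$, all levels over $t$ have finite volume.

**Theorem C.** *If $X$ is hyperbolic, $e(X)=1$ and $H^1_c(X,\mathcal O)\ne0$, then $X$ has a finite-volume pencil.*

Such an $X$ need not fibre (Example 6.1), so the cusp hypothesis cannot be omitted from Theorem B. All three theorems rest on the following one.

**Theorem D.** *Suppose only that $X$ has infinite volume.*

*(a) Let $\theta\neq0$ be an $L^2$ holomorphic 1-form. Then either there is a finite-volume pencil $b$ with $db\wedge\theta=0$, or $\theta=c\,\partial u$ for some $c\in\mathbb C^*$ and some real pluriharmonic function $u$ with $du\in L^2$.*

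*(b) If $X$ has no finite-volume pencil, the space of $L^2$ holomorphic 1-forms has dimension at most one.*

*(c) If the complement of some compact set has three components of infinite volume, then $X$ has a finite-volume pencil.*

On a parabolic manifold every harmonic function with $L^2$ differential is constant, so there the first alternative in (a) always holds.

To prove (a), we solve $i\partial\bar\partial\varphi=i\theta\wedge\bar\theta$ with $\varphi$ constant along the leaves of $\theta$. Differentiating $\varphi$ twice across the leaves gives a meromorphic function. As in [MSY], the equation is solved through its trace, but no curvature assumption is needed. Adding $i\theta\wedge\bar\theta$ to the metric makes $\theta$ bounded and keeps it in $L^2$. Infinite volume then lets us balance the source term by a charge of arbitrarily small $L^2$ norm.

## 2. Potentials

Put $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$. Put $\omega_k=\omega^k/k!$ and $dV=\omega_n$. If a real $(1,1)$-form $\eta$ has eigenvalues $\lambda_k$ with respect to $\omega$, let $\operatorname{tr}\eta=\sum\lambda_k$ and $|\eta|^2=\sum\lambda_k^2$. Then
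$$\eta\wedge\eta\wedge\omega_{n-2}=\big((\operatorname{tr}\eta)^2-|\eta|^2\big)\,dV. \tag{1}$$
The operator $\operatorname{tr}dd^c$ is half the Laplace–Beltrami operator. Its Dirichlet form is
$$\mathcal D(v,w)=\int dv\wedge d^cw\wedge\omega_{n-1}=\tfrac12\int\langle dv,dw\rangle\,dV .$$
A function $v$ has *finite energy* if $dv\in L^2$.

Fix $o\in X$, and let $r=\operatorname{dist}(o,\cdot)$ and $B(R)=\{r<R\}$. By completeness there are smooth functions $0\le\chi_R\le1$, equal to $1$ on $B(R)$ and compactly supported in $B(2R)$, with $|d\chi_R|\le C/R$.

A *rank-one form* is a smooth closed semipositive $(1,1)$-form $T$ with $T\wedge T=0$. We allow $T=0$. The first lemma extends the argument of Gromov [Gr] and Li [Li] that harmonic functions of finite energy are pluriharmonic.

**Lemma 2.1.** *Let $T\in L^2$ be a rank-one form, let $v$ be a smooth real function of finite energy, and put $\eta=T-dd^cv$. If $\operatorname{tr}\eta\in L^2$, then $\|\eta\|_2\le\|\operatorname{tr}\eta\|_2$.*

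*Proof.* We have $\eta^2=\eta^2-T^2=-d\big(d^cv\wedge(\eta+T)\big)$. Multiply (1) by $\chi_R^2$ and apply Stokes' theorem. This gives
$$\|\chi_R\eta\|_2^2\le\|\operatorname{tr}\eta\|_2^2+\frac CR\|dv\|_2\big(\|\chi_R\eta\|_2+\|T\|_2\big).$$
Hence $\|\chi_R\eta\|_2$ stays bounded as $R\to\infty$, and the last term tends to $0$. ∎

**Proposition 2.2.** *Let $T\in L^2$ be a rank-one form and let $s\in\{0,1\}$. Let $f_j\in C_c^\infty(X,\mathbb R)$ satisfy:*

* *$\int f_j\,dV=0$ and $\|f_j\|_1\le A$ for all $j$;*
* *$f_j\to s\operatorname{tr}T$ in $L^2$;*
* *on each compact set, $f_j=s\operatorname{tr}T$ for all large $j$.*

*Then there is a smooth real function $\varphi$ on $X$ such that:*

*(i) $dd^c\varphi=sT$;*

*(ii) $d\varphi\wedge d^c\varphi\wedge T\wedge\omega_{n-2}=0$;*

*(iii) $\int(1+\varphi^2)^{-1}|d\varphi|^2\,dV<\infty$;*

*(iv) if $\xi$ is smooth, $d\xi$ has compact support and $\int f_j\xi\,dV\to\ell$, then $\mathcal D(\varphi,\xi)=-\ell$.*

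*Proof.* **Approximate solutions.** Let $\mathcal H$ be the space of real $W^{1,2}_{\rm loc}$ functions of finite energy, modulo constants. By the Poincaré inequality on relatively compact smooth domains, $(\mathcal H,\mathcal D)$ is a Hilbert space and $\xi\mapsto\int f_j\xi\,dV$ is a bounded functional on it. So there is a function $\varphi_j$ of finite energy with
$$\mathcal D(\varphi_j,\xi)=-\int f_j\xi\,dV\qquad(\xi\in\mathcal H). \tag{2}$$
In particular $\operatorname{tr}dd^c\varphi_j=f_j$, so $\varphi_j$ is smooth. Normalize it by $\varphi_j(o)=0$.

**Compactness.** We use truncation, as in [BG]; compare Nakai's estimate in [NR16, Lemma 4.1]. Let $\Omega\ni o$ be a relatively compact smooth domain, and let $m_j$ be a median of $\varphi_j$ on $\Omega$. For $k>0$ put
$$v=\max\big(-k,\min(\varphi_j-m_j,k)\big).$$
Taking $\xi=v$ in (2) gives $\|dv\|_2^2\le2Ak$. Since $0$ is a median of $v$ on $\Omega$, the Sobolev–Poincaré inequality gives $\|v\|_{L^q(\Omega)}\le C\sqrt k$, where $q=2n/(n-1)$ and $C$ is independent of $j$ and $k$. Therefore
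$$\operatorname{vol}\{x\in\Omega:|\varphi_j-m_j|\ge k\}\le C^qk^{-n/(n-1)}.$$
It follows that $\varphi_j-m_j$ is bounded in $L^1(\Omega)$.

For large indices, the differences of these functions are harmonic on $\Omega$. Hence $\varphi_j-m_j$ is precompact in $C^\infty_{\rm loc}(\Omega)$. Evaluation at $o$ shows that $m_j$ is bounded. By a diagonal argument we may assume that $\varphi_j\to\varphi$ in $C^\infty_{\rm loc}(X)$.

**Properties of the limit.** Property (iv) follows from (2). Taking $\xi=\arctan\varphi_j$ in (2) gives $\int(1+\varphi_j^2)^{-1}|d\varphi_j|^2dV\le\pi A$, and Fatou's lemma gives (iii).

Put $\eta_j=sT-dd^c\varphi_j$. By Lemma 2.1, $\|\eta_j\|_2\le\|s\operatorname{tr}T-f_j\|_2\to0$. This proves (i).

Finally, apply Stokes' theorem to $\chi_R\arctan(\varphi_j)\,d^c\varphi_j\wedge T\wedge\omega_{n-2}$. Since $dd^c\varphi_j\wedge T=-\eta_j\wedge T$, we obtain
$$\int\chi_R\,\frac{d\varphi_j\wedge d^c\varphi_j\wedge T\wedge\omega_{n-2}}{1+\varphi_j^2}\le C\|T\|_2\Big(\|\eta_j\|_2+\frac{\|d\varphi_j\|_2}{R}\Big).$$
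The integrand is nonnegative. Letting first $R\to\infty$ and then $j\to\infty$ proves (ii). ∎

Two observations make the proposition applicable.

**Lemma 2.3.** *Let $T$ be a rank-one form with $\int\operatorname{tr}T\,dV<\infty$. Then $\omega'=\omega+T$ is a complete Kähler metric with $dV'\ge dV$. With respect to $\omega'$, both $T$ and its trace lie in $L^1\cap L^2$.*

*Proof.* Completeness follows from $\omega'\ge\omega$. At each point $T$ has at most one nonzero eigenvalue, namely $\tau=\operatorname{tr}T$. Hence
$$dV'=(1+\tau)\,dV,\qquad |T|_{\omega'}=\operatorname{tr}_{\omega'}T=\frac{\tau}{1+\tau}\le1 .$$
So $\int|T|^2_{\omega'}dV'\le\int|T|_{\omega'}dV'=\int\tau\,dV<\infty$. ∎

**Lemma 2.4.** *If an open set $E$ has infinite volume, there are nonnegative $\mu^E_j\in C_c^\infty(E\setminus\overline{B(j)})$ with $\int\mu^E_j\,dV=1$ and $\|\mu^E_j\|_2\to0$.*

*Proof.* Choose $\lambda_j\in C_c^\infty(E\setminus\overline{B(j)})$ with $0\le\lambda_j\le1$ and $\int\lambda_j\,dV\ge j$, and divide it by its integral. ∎

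## 3. Proof of Theorem D

The following lemma is a variant of Gromov's coarea argument; compare [NR09, Lemma 1.1].

**Lemma 3.1.** *Let $\theta\ne0$ be a closed holomorphic 1-form. Let $m>0$ be a smooth function such that $m\,i\theta\wedge\bar\theta$ is closed and $\int m|\theta|^2dV<\infty$. Then every nonconstant meromorphic function $b$ with $db\wedge\theta=0$ is a finite-volume pencil.*

*In particular, every nonconstant holomorphic function of finite energy on $X$ is a finite-volume pencil.*

*Proof.* Suppose that $x$ is a point of indeterminacy. Near $x$ write $\theta=dz$ and $b=p/q$, where $p,q$ are coprime germs vanishing at $x$. For each $t\in\mathbb C$ choose an irreducible branch $Z_t$ of $\{p=tq\}$ at $x$. By coprimality, $q\not\equiv0$ on $Z_t$, and the $Z_t$ are distinct.

At a generic point of $Z_t$ we have $b-t=w^k$ for a local coordinate $w$. There $dw\wedge dz=0$, so $z$ is constant on $Z_t$. Thus $\{z=z(x)\}$ has infinitely many branches at $x$, which is impossible. Hence $b$ is a holomorphic map to $\mathbb P^1$.

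On $W=\{b\ne\infty,\ db\neq0\}$ write $\theta=g\,db$. The form $m|g|^2\,i\,db\wedge d\bar b$ is closed, so $m|g|^2$ is locally constant on the fibres of $b|_W$. By Fubini's theorem,
$$\int_{\mathbb C}\Big(\int_{W\cap b^{-1}(t)}m|g|^2\,\omega_{n-1}\Big)\,i\,dt\wedge d\bar t=\int_W m\,i\theta\wedge\bar\theta\wedge\omega_{n-1}<\infty .$$
Almost every $t$ is therefore a regular value for which the inner integral is finite. Only countably many levels lie in the analytic set $\{\theta=0\}$. So for almost every $t$, the function $m|g|^2$ is a positive constant on each level over $t$, and each such level has finite volume.

For the last assertion, take $\theta=db$ and $m=1$. ∎

**Proof of (a).** By Gaffney's theorem [Ga], $\theta$ is closed. So $T=i\theta\wedge\bar\theta$ satisfies the hypothesis of Lemma 2.3. Working with the metric $\omega'=\omega+T$, put
$$f=\operatorname{tr}_{\omega'}T,\qquad f_j=\chi_jf-\Big(\int\chi_jf\,dV'\Big)\mu_j^X .$$
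Proposition 2.2 applies to $\omega'$ with $s=1$. The left side of (ii) is a positive multiple of $|\partial\varphi\wedge\theta|_{\omega'}^2\,dV'$. We thus get a smooth real function $\varphi$ with
$$\partial\bar\partial\varphi=\theta\wedge\bar\theta,\qquad\partial\varphi\wedge\theta=0. \tag{3}$$
These equations do not involve the metric, and we now return to $\omega$.

On a coordinate ball write $\theta=dz$ with $z$ holomorphic. By (3), $\varphi-|z|^2$ is pluriharmonic, and the closed holomorphic form $\partial(\varphi-|z|^2)$ has zero wedge product with $dz$. Hence it equals $p\,dz$ with $p$ meromorphic, and $dp\wedge dz=0$. In turn $dp=b\,dz$ with $b$ meromorphic, and $db\wedge dz=0$.

Replacing $z$ by $z+c$ replaces $p$ by $p-\bar c$. So $b$ is a global meromorphic function with $db\wedge\theta=0$, and $a=p+\bar z$ is also independent of the choice of $z$. If $b$ is nonconstant, Lemma 3.1 with $m=1$ gives the first alternative.

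Suppose that $b$ is constant. Then locally $p=bz+\text{const}$. So $a$ is smooth on $X$, and
$$da=b\,\theta+\bar\theta .$$
If $|b|\ne1$, then $G=\bar a-\bar b a$ satisfies $dG=(1-|b|^2)\theta$. It is a nonconstant holomorphic function, and Lemma 3.1 again gives the first alternative.

If $|b|=1$, write $b=c^2$. Then $d(\bar ca)=c\theta+\bar c\bar\theta$. So $u=\operatorname{Re}(\bar ca)$ satisfies $\partial u=c\theta$, which gives the second alternative. ∎

**Proof of (b).** Suppose that the dimension is at least two. By (a), there are real pluriharmonic functions $u_1,u_2$ of finite energy with $\partial u_1,\partial u_2$ linearly independent. Applying (a) again, $\partial u_1+i\partial u_2=c\,\partial u_3$ with $u_3$ real and of finite energy.

The conjugate of $u_1+iu_2-cu_3$ is holomorphic and has finite energy. By Lemma 3.1 it is constant. Taking real and imaginary parts shows that $du_1$ and $du_2$ are constant multiples of $du_3$, a contradiction. ∎

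**Proof of (c).** Let $E_0,E_1,E_2$ be the three components. For $k=1,2$, let $\xi_k$ be a smooth function that agrees with the indicator function of $E_k$ outside a compact set.

Apply Proposition 2.2 with $T=0$ and $f_j=\mu_j^{E_0}-\mu_j^{E_1}$. It gives a pluriharmonic function $h$ with $\mathcal D(h,\xi_1)=1$, so $h$ is nonconstant. Put
$$\theta=\partial h,\qquad m=(1+h^2)^{-1},\qquad T=m\,i\theta\wedge\bar\theta .$$
Since $dh=\theta+\bar\theta$, the form $T$ is closed. By (iii) it satisfies the hypothesis of Lemma 2.3.

Now apply Proposition 2.2 to $\omega'=\omega+T$, with this $T$, with $s=0$, and with $f_j=\mu_j^{E_0}-\mu_j^{E_k}$ formed for $\omega'$. For $k=1,2$ we get pluriharmonic functions $h_k$ with
$$\partial h_k\wedge\theta=0,\qquad\mathcal D_{\omega'}(h_k,\xi_l)=\delta_{kl}.$$
In particular $dh_1$ and $dh_2$ are linearly independent over $\mathbb C$.

Write $\partial h_k=b_k\theta$, where $b_k\not\equiv0$ is meromorphic and $db_k\wedge\theta=0$. If some $b_k$ is nonconstant, apply Lemma 3.1 to it. Otherwise $G=\bar b_2h_1-\bar b_1h_2$ is holomorphic and nonconstant, with $dG\wedge\theta=0$, and Lemma 3.1 applies to $G$. ∎

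## 4. Manifolds without analytic cusps

**Lemma 4.1.** *Let $K\subset B(R_0)$ be compact, and let $Z$ be a closed analytic subset of $X\setminus K$. Let $\gamma_j$ be paths that start in $B(R_0)$ and whose endpoints tend to infinity. Suppose that $Z$ contains every point of $X\setminus B(R_0)$ that is a subsequential limit of points $x_j\in\gamma_j$. Then $Z$ has an unbounded connected component.*

*Proof.* Fix $R>R_0$. For large $j$, the path $\gamma_j$ has a subpath in the compact set $\{R_0\le r\le R\}$ joining $\{r=R_0\}$ to $\{r=R\}$. A Hausdorff limit of these subpaths is a connected subset of $Z$ that meets both spheres. Only finitely many components of $Z$ meet $\{r=R_0\}$, so one of them meets arbitrarily large spheres. ∎

The next proposition adapts a cycle-space argument that is known under bounded geometry; see [Ca, DG]. We use the following standard facts [BM, Ch].

* The compact effective $(n-1)$-cycles of $X$ form a reduced complex space $\mathcal C$, the Barlet space. The fibres of a proper holomorphic submersion from an open subset of $X$ onto a disc define a holomorphic map from the disc to $\mathcal C$.
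* The incidence set in $\mathcal C\times X$ is analytic and proper over $\mathcal C$. Supports of cycles vary continuously. The integral of a closed form over a cycle, and in particular the volume, is locally constant on $\mathcal C$.
* (Bishop) A sequence of cycles of bounded volume has a subsequence converging to a possibly noncompact cycle of finite volume, with local Hausdorff convergence of supports. Cycles of bounded volume supported in a fixed compact set form a relatively compact subset of $\mathcal C$.

**Proposition 4.2.** *Suppose that $X$ has no analytic cusp. If a nonconstant holomorphic function $F$ on a domain in $X$ has a compact level, then $X$ fibres. In particular, $X$ fibres if it has a finite-volume pencil.*

*Proof.* Some neighbourhood of the compact level is mapped properly by $F$ onto a disc. Pass to a smaller disc $\Delta$ of regular values and to a component $U$ of its preimage in that neighbourhood. Then $F:U\to\Delta$ is a proper submersion. Its fibres $Z_t$ are connected and all have the same volume $v$.

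**The parameter curve.** The cycles of volume $v$ supported in $U$ form an open subset of $\mathcal C$. By the maximum principle, they are exactly the $Z_t$. So $t\mapsto Z_t$ is a holomorphic homeomorphism onto this open set. After replacing $\Delta$ by a smaller disc, it is a biholomorphism.

Let $S$ be the normalization of the irreducible component of $\mathcal C$ containing this disc. It is a connected Riemann surface containing $\Delta$. It parametrizes cycles $Z_s$ of volume $v$, and the map $S\to\mathcal C$ is proper. Let $\Gamma\subset S\times X$ be the incidence set, with projections $\pi:\Gamma\to S$ and $p:\Gamma\to X$.

The map $\pi$ is proper and open, so every irreducible component of $\Gamma$ maps onto $S$. Since $\pi^{-1}(\Delta)\cong U$ is irreducible, so is $\Gamma$. The finite part of the Stein factorization of $\pi$ has degree one, as one sees over $\Delta$. It is therefore an isomorphism, and every support $|Z_s|$ is connected.

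**The map $p$ is proper.** Let $M\subset X$ be compact. The cycles $Z_s$ that meet $M$ lie in one compact set. Otherwise a sequence of them would contain paths from $M$ to points tending to infinity. Bishop's theorem and Lemma 4.1 would then produce an analytic cusp. Hence the corresponding parameters $s$ form a relatively compact subset of $S$, and $p^{-1}(M)$ is compact.

**The map $p$ is biholomorphic.** Its image is analytic and contains $U$, so $p$ is surjective. Each fibre of $p$ is a compact analytic subset of $S$. It is not all of $S$, because the $Z_t$ with $t\in\Delta$ are disjoint. So $p$ is finite.

For $0\le\lambda\in C_c^\infty(\Delta)$, the form $\sigma=F^*(\lambda\,i\,dt\wedge d\bar t)$ extends by zero from $U$ to a closed semipositive form on $X$. The integral $\int_{Z_s}\sigma\wedge\omega_{n-2}$ is independent of $s$, and it vanishes for $s\in\Delta$. Hence $F$ is locally constant on $|Z_s|\cap U$ for every $s$.

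If $|Z_s|$ meets $U$, connectedness now forces $|Z_s|=Z_t$ for some $t\in\Delta$, and so $s=t$. Thus $p$ has degree one. Since $X$ is normal, $p$ is biholomorphic, and $\pi\circ p^{-1}:X\to S$ is the required proper map.

For the last assertion, a finite-volume level of a pencil must be compact, since otherwise it would be an analytic cusp. ∎

**Proposition 4.3.** *Suppose that $X$ has no analytic cusp. Let $K$ be compact, and let $E$ be an unbounded component of $X\setminus K$. If $E$ carries a nonconstant holomorphic function $F$ of finite energy, then $X$ fibres.*

*Proof.* By Proposition 4.2 it suffices to show that $F$ has a compact level. Suppose it has none. We will construct an analytic cusp.

Choose $R_0$ with $K\subset B(R_0)$. The set $N=E\cap\{r\ge R_0\}$ is closed in $X$ and noncompact, and $\Sigma=E\cap\{r=R_0\}$ is compact.

**An unbounded fibre.** Call $t\in\mathbb C$ *good* if $F^{-1}(t)$ has finite volume. Since $F$ has finite energy, Fubini's theorem shows that almost every $t$ is good. Since $F$ is open, the points lying over good values are dense in $E$.

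A level over a good value is relatively compact in $X$, because there is no analytic cusp. It is not compact, so its closure meets $K$. Thus every $x\in N$ with $F(x)$ good is joined to $B(R_0)$ by a path in its level. This path crosses $\Sigma$. By density, $F(N)\subset F(\Sigma)$, so $F$ is bounded on $N$.

Put
$$\rho=\limsup_{x\to\infty,\ x\in N}|F(x)|.$$
Choose $x_j\in N$ tending to infinity such that each $F(x_j)$ is good and $F(x_j)\to t_0$ with $|t_0|=\rho$. Let $K'=\{r\le R_0+1\}$ and $Z=F^{-1}(t_0)\setminus K'$. Apply Lemma 4.1, with radius $R_0+2$, to paths from $B(R_0)$ to $x_j$ inside the levels. It shows that the hypersurface $Z$ of $X\setminus K'$ has an unbounded component.

**This fibre has finite volume.** Choose a smooth function $0\le\chi\le1$ on $X$, supported in $N$ and equal to $1$ on $N\setminus K'$. Then $d\chi$ has compact support in $E$.

Let $\nu_k$ be smooth probability measures with compact supports in $\{|t|>\rho\}$ that shrink to $t_0$. Put
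$$P_k(t)=\int\log|t-w|\,d\nu_k(w).$$
This function is smooth and subharmonic on $\mathbb C$, and harmonic near $\{|t|\le\rho\}$. So there is a smooth function $Q_k$ on $\mathbb C$ such that $\tau_k=d^cP_k-dQ_k$ vanishes near $\{|t|\le\rho\}$.

By the definition of $\rho$, the form $\chi F^*\tau_k$ has compact support. Since $d\chi$ also has compact support, Stokes' theorem gives
$$\begin{aligned}\int_E\chi\,dd^c(P_k\circ F)\wedge\omega_{n-1}&=-\int_E d\chi\wedge F^*\tau_k\wedge\omega_{n-1}\\&=-\int_E d\chi\wedge d^c(P_k\circ F)\wedge\omega_{n-1}\\&=\int_E(P_k\circ F)\,dd^c\chi\wedge\omega_{n-1}.\end{aligned}$$

The psh functions $P_k\circ F$ are locally uniformly bounded above, and they converge almost everywhere to $\log|F-t_0|$. Hence they converge in $L^1_{\rm loc}(E)$, and the last integral is bounded in $k$.

By the Poincaré–Lelong formula, the positive currents $dd^c(P_k\circ F)$ converge weakly to $\pi[\operatorname{div}(F-t_0)]$. Lower semicontinuity of mass gives $\int_{F^{-1}(t_0)}\chi\,\omega_{n-1}<\infty$. So $Z$ has finite volume, and its unbounded component is an analytic cusp. This is a contradiction. ∎

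## 5. Proofs of Theorems A, B and C

We first recall why $\dim H^1_c(X,\mathcal O)=\infty$ when there is a proper holomorphic surjection $\Phi:X\to S$ onto a Riemann surface. The surface $S$ is noncompact, so it carries a meromorphic function $g$ with a single pole $s_0$. Let $\xi$ be smooth, equal to $0$ near $\Phi^{-1}(s_0)$ and equal to $1$ outside a compact set. The classes of $\bar\partial\big(\xi\,(g\circ\Phi)^k\big)$, $k\ge1$, are linearly independent. Indeed, by the identity theorem, a relation would extend a nonconstant polynomial in $g\circ\Phi$ holomorphically across $\Phi^{-1}(s_0)$.

### Proof of Theorem B

Assume that $X$ does not fibre. The space
$$\mathcal E=\{\xi\in C^\infty(X,\mathbb C):\ d\xi\text{ has compact support}\}\big/\big(\mathbb C+C_c^\infty(X,\mathbb C)\big)$$
has dimension $e(X)-1$. We show that $\xi\mapsto[\bar\partial\xi]$ is an isomorphism $\mathcal E\to H^1_c(X,\mathcal O)$.

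If $\bar\partial\xi=\bar\partial v$ with $v\in C_c^\infty$, then $\xi-v$ is holomorphic and locally constant outside a compact set. So it is constant, and the map is injective.

Now let $\alpha$ be a smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form. Project $\alpha$ orthogonally onto the $L^2$ closure of $\bar\partial C_c^\infty$. On a Kähler manifold, $\|\partial v\|_2=\|\bar\partial v\|_2$ for $v\in C_c^\infty$. Hence the projection has the form $\bar\partial\beta$ with $\beta$ of finite energy.

The $L^2$ form $\gamma=\alpha-\bar\partial\beta$ satisfies $\bar\partial\gamma=0$ and $\bar\partial^*\gamma=0$. It is therefore smooth and harmonic, and it is closed by Gaffney's theorem. So $\beta$ is smooth and $\bar\gamma$ is an $L^2$ holomorphic 1-form.

By Proposition 4.2, $X$ has no finite-volume pencil. By Theorem D(a), $\gamma=c\,\bar\partial u$ for a constant $c$, possibly zero, and a smooth function $u$ of finite energy. Thus $\alpha=\bar\partial F$, where $F=\beta+cu$ has finite energy.

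The function $F$ is holomorphic off $K=\operatorname{supp}\alpha$. By Proposition 4.3, it is constant on each unbounded component of $X\setminus K$. The union of $K$ with the remaining components is compact. So $dF$ has compact support, and the map is surjective. ∎

### Proof of Theorem A

It suffices to find a complete Kähler metric on $X$ with the following property.

> $(*)$ If $K$ is compact and $Z$ is a connected closed analytic subset of $X\setminus K$, of pure dimension $n-1$ or $n$ and of finite volume, then $Z$ is relatively compact in $X$.

Such a metric has no analytic cusp, and every unbounded component of the complement of a compact set has infinite volume. If $X$ does not fibre, then $e(X)\le2$ by Theorem D(c) and Proposition 4.2, and $\dim H^1_c(X,\mathcal O)=e(X)-1$ by Theorem B. If $X$ fibres, we are in case 3.

Suppose first that $Z$ is unbounded and that $\omega$ has bounded geometry of order $0$ along $Z$. Choose infinitely many disjoint uniform charts that are centred on $Z$ and avoid $K$. By Lelong's inequality [Ch, §15], the volume of $Z$ in each chart is at least a fixed positive constant. So $Z$ has infinite $\omega$-volume. In particular, if $X$ has bounded geometry of order $0$, then $\omega$ itself satisfies $(*)$.

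In the general case we may assume that $\psi\ge0$. Richberg's approximation theorem (see [De, §2]) gives a smooth function $\tilde\psi$ with
$$\psi\le\tilde\psi\le\psi+1,\qquad dd^c\tilde\psi\ge-\tfrac12e^{-\psi-1}\omega .$$
Then
$$\omega':=\omega+dd^ce^{\tilde\psi}\ \ge\ \tfrac12\omega+e^{\tilde\psi}d\tilde\psi\wedge d^c\tilde\psi .$$
So $\omega'$ is a complete Kähler metric for which $e^{\tilde\psi/2}$ is Lipschitz. Hence $\psi=O(\log R)$ on the $\omega'$-ball of radius $R$ about $o$.

Let $Z$ be as in $(*)$, with finite $\omega'$-volume. Put $w=\max(\psi-M,0)$, with $M$ so large that $w$ vanishes near $K$. Taking all norms and cutoffs with respect to $\omega'$, Caccioppoli's inequality gives
$$\int_{Z_{\rm reg}}\chi_R^2\,|d(w|_Z)|^2\le4\int_{Z_{\rm reg}}w^2|d\chi_R|^2=O\big(R^{-2}\log^2R\big).$$
To justify this inequality for continuous $w$ and singular $Z$, approximate $w$ uniformly by smooth $w_\nu\ge0$ with $dd^cw_\nu\ge-\omega'/\nu$. Then integrate by parts against the closed positive current $[Z]$, inserting a further cutoff near $K$, where $w=0$.

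Letting $R\to\infty$ shows that $w$ is constant on $Z$. So $Z$ lies in a sublevel set of $\psi$. It has finite $\omega$-volume, because $\omega\le2\omega'$. By the Lelong argument above, it is relatively compact. Thus $\omega'$ satisfies $(*)$. ∎

### Proof of Theorem C

A sequence tending to infinity is *regular* if the Green's function tends to $0$ along it. We use two facts about a one-ended hyperbolic complete Kähler manifold [NR16, Lemmas 3.1 and 3.2].

* Every smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form can be written as $\alpha=\gamma+\bar\partial\beta$. Here $\bar\gamma$ is an $L^2$ holomorphic 1-form, and $\beta$ is smooth, bounded, of finite energy, and tends to $0$ along every regular sequence.
* A bounded holomorphic function on the unbounded component of the complement of a compact set vanishes identically if it tends to $0$ along every regular sequence.

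Consequently, if $\gamma=0$ in such a decomposition, then $\beta$ has compact support and $[\alpha]=0$.

Suppose that $X$ has no finite-volume pencil. By Theorem D(b), any two forms $\alpha_1,\alpha_2$ have a nontrivial linear combination with $\gamma=0$. Hence $\dim H^1_c(X,\mathcal O)\le1$.

Take $\alpha$ with $[\alpha]\ne0$, so that $\gamma\neq0$. By Theorem D(a), after scaling $\alpha$ we have $\gamma=\bar\partial u$ with $u$ real and of finite energy. Then $F=u+\beta$ has finite energy, $\bar\partial F=\alpha$, and $|\operatorname{Im}F|\le M$ for some $M$.

Let $E$ be the unbounded component of $X\setminus\operatorname{supp}\alpha$. Its complement is compact. The function $F$ is holomorphic on $E$, and it is nonconstant there because $[\alpha]\neq0$. Hence
$$H=\frac1{F-i(M+1)}$$
is smooth, bounded and of finite energy on $X$, and it is holomorphic and nonconstant on $E$.

The classes $[\bar\partial H]$ and $[\bar\partial(H^2)]$ in $H^1_c(X,\mathcal O)$ are linearly dependent. So there are $(c_1,c_2)\ne(0,0)$ and $v\in C_c^\infty$ such that $c_1H+c_2H^2-v$ is holomorphic on $X$. This function is nonconstant and has finite energy. By Lemma 3.1 it is a finite-volume pencil, a contradiction. ∎

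## 6. Sharpness

**Example 6.1 (hyperbolicity alone does not give the dichotomy).** By Edlund [Ed], there is a continuous function $g:[0,1]\to\mathbb C$ whose graph $P\subset\mathbb C^2$ is complete pluripolar. By Colţoiu [Co], $P=\{v=-\infty\}$ for a psh function $v$ on $\mathbb C^2$ that is smooth off $P$. Choose a ball containing $P$, and subtract a constant so that $v<-1$ on it. Let $\zeta$ be a cutoff supported in that ball and equal to $1$ near $P$.

Let $\mathbb D$ be the unit disc, with Poincaré form $\omega_{\mathbb D}$. Put
$$X=(\mathbb D\times\mathbb P^1)\setminus P,\qquad\omega=A(\omega_{\mathbb D}+\omega_{FS})-dd^c\big(\zeta\log(-v)\big).$$
For large $A$ we have $\omega\ge\omega_{\mathbb D}+\omega_{FS}$ everywhere, and $\omega\ge d\log(-v)\wedge d^c\log(-v)$ near $P$. So $\omega$ is a complete Kähler metric. This manifold has the following properties.

* It has one end. Extend $g$ continuously to $\mathbb C$. The homeomorphism $(z,w)\mapsto(z,w-g(z))$ carries the removed set to the ray $[0,1)\times\{0\}$.
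* It is hyperbolic, because $z$ is a bounded nonconstant holomorphic function. In particular it has infinite volume.
* It has $H^1_c(X,\mathcal O)\ne0$, because $1/(z+\frac12)$ is holomorphic off a compact curve and does not extend across it.
* It does not fibre. A holomorphic map to an open Riemann surface is constant on each sphere $\{z\}\times\mathbb P^1$ with $z\notin[0,1)$. By continuity it is constant on the closed noncompact punctured sphere over $z=0$, so it is not proper.

Thus the cusp hypothesis is needed in Theorem B, and the pencil in Theorem C cannot be replaced by a proper map.

**Example 6.2 (the exceptional cases occur).** Let $\Lambda\subset\mathbb C^2$ be generated by $(1,0)$, $(0,1)$ and $(\sqrt2,i)$. In the Cousin group $\mathbb C^2/\Lambda$, each leaf $z=\text{const}$ is dense in a compact level of $\operatorname{Im}z$. This flat manifold has two ends and only constant holomorphic functions, so it realizes case 2 of Theorem A.

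Give the open subset $\{0<\operatorname{Im}z<1\}$ the metric induced by the Poincaré metric of the strip and the flat metric of $\mathbb C$. This metric is complete and has infinite volume. The form $dz=2i\,\partial\operatorname{Im}z$ is in $L^2$. By density of the leaves, it has no nonconstant meromorphic first integral. So the second alternative in Theorem D(a) is needed.

I do not know whether infinite volume can be omitted from Theorem B, or whether Theorem C extends to all parabolic manifolds of infinite volume.
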